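\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}_i}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\title{Spanning surfaces and the Kauffman bracket in $\#_g(S^1\times S^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In 2009 M.~Eisermann \cite{Eis} connected the Jones polynomial with smooth 4-dimensional topology: if a link in $S^3$ bounds a \emph{ribbon surface} $S$, its Kauffman bracket vanishes at least $\chi(S)$ times at $q=A^2=i$. The bracket is also defined for \emph{colored trivalent graphs} $G$ in $\#_g(S^1\times S^2)$, where it is a rational function. A.~Carrega and B.~Martelli \cite{CM} proved that in this setting
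$$
\ord\br G\geq \chi(S)-\frac r2 ,
$$
where $S$ is a ribbon surface bounded by the odd edges of $G$ and $r$ is the number of \emph{red} vertices. This is the main theorem of Carrega's thesis \cite[Section 5.1]{C1}, and our aim is to give a short proof of it.

The proof in \cite{CM,C1} is the only one we know. It embeds $S$ in a Turaev shadow, computes $\br G$ with the shadow formula, and estimates each factor using the Masbaum--Vogel formula for the colored tetrahedron. The last step splits into eleven parity cases, one of which needs an unexpected cancellation of order two.

We replace all this with one observation. Shade alternately the strips between the strands of a Jones--Wenzl projector. A generator $e_j$ with $j$ odd cuts a black strip, and its coefficient in Wenzl's recursion has a simple pole at $q=i$. A generator with $j$ even joins two black strips, and its coefficient has a simple zero. Thus the order of the coefficient plus the Euler characteristic of the black surface is the same for all terms of the projector. This takes care of both the colors and the essential spheres. It also explains the term $r/2$: the red vertices are those where the black surface branches.

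The other principal result of the thesis concerns the \emph{Tait conjecture}. Carrega \cite{C2}, \cite[Chapter 4]{C1} showed, again with shadows and under natural hypotheses, that simple alternating diagrams in $\#_g(S^1\times S^2)$ minimize the number of crossings up to an error of $(g-1)/2$. Reading Wenzl's recursion at $q=\infty$, we get a short proof of this result too, with no error term. This answers the first question of \cite[Section 4.3]{C1}.

\subsection*{Structure of the paper}

$1.$ In the first section we recall the standard skein theory that we use and we expand the projectors.

$2.$ In the second section we prove the main theorem.

$3.$ The third section deals with the Tait conjecture. It is independent of the second.

\subsection*{Original contributions}

Theorem~\ref{theo:main} is due to Carrega and Martelli; only its proof is new. The induction on singularities in Proposition~\ref{prop:ribbon} is Eisermann's \cite{Eis}, here run with a two-crossing identity. Using projectors to clear a sphere is standard, see \cite{BFK}. Rescaling shaded Temperley--Lieb diagrams is familiar from the Potts model, the chromatic algebra \cite{FK} and the two-colored projectors of \cite{El,Ha}. Our contribution is to use it to compare orders at $q=i$ with ribbon surfaces.

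Section~\ref{sec:Tait} follows the scheme of Kauffman, Murasugi and Thistlethwaite \cite{Ka,Mu,Th}, as adapted in \cite{C2}. It uses Turaev's surface \cite{Tu} and a classical cup product argument. Homological estimates of this kind for links in thickened surfaces appear in \cite{BK,BKS}. To our knowledge, Lemma~\ref{lem:dual} and the case $g\geq3$ of Theorem~\ref{theo:Tait} are new.

\section{Skein theory}

\subsection{The Kauffman bracket}

Throughout, $M=\#_g(S^1\times S^2)$ with $g\geq0$, and
$$
q=A^2,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \delta=-[2]=-A^2-A^{-2}.
$$
The \emph{skein space} $K(M)$ is the $\mathbb Q(A)$-vector space spanned by the isotopy classes of framed links, modulo two relations: a crossing is $A$ times its positive smoothing plus $A^{-1}$ times its negative one, and a trivial circle is a factor $\delta$. The empty link is a basis of $K(M)$ \cite{HP,Pr}, and the \emph{Kauffman bracket} of a skein $x$ is defined by $x=\br x\varnothing$. The bracket of a link contained in a ball is a Laurent polynomial.

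\subsection{Colors and trivalent graphs}

Take a rectangle with $n$ vertical strands. Let $e_j$ be the diagram in which the strands $j$ and $j+1$ are replaced by a cap and a cup. The \emph{Jones--Wenzl projectors} are given by $f_0=\varnothing$, $f_1=1$ and Wenzl's recursion \cite{We}
\begin{equation}\label{eq:Wenzl}
f_{n+1}=f_n+\frac{[n]}{[n+1]}\,f_ne_nf_n .
\end{equation}
They are invariant under the reflections of the rectangle.

A \emph{framing} of a trivalent graph $G\subset M$ is an orientable surface $N$ that thickens it. Closed edges are allowed. A \emph{coloring} assigns an integer $\geq 0$ to each edge, so that at a vertex with colors $a,b,c$ the three \emph{angles}
$$
\frac{a+b-c}2,\qquad \frac{b+c-a}2,\qquad \frac{c+a-b}2
$$
are integers $\geq0$. To get the skein of $G$, draw on $N$ as many parallel strands along each edge as its color, join them without crossings at the vertices, and insert a projector in each edge. The angles are the numbers of strands that turn around the three corners of a vertex.

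\subsection{Important identities}

We need two standard facts, see \cite[Chapters 13 and 14]{Li} and \cite{KL,MV}.
\begin{itemize}
\item[(F)] A full twist on an edge of color $n$ multiplies the skein by $((-1)^nA^{n(n+2)})^{\pm1}$. Equal half-twists on the three edges at a vertex multiply it by some $\pm A^k$. Any two framings are related by these moves.
\item[(S)] A skein that meets a sphere only in $n\geq1$ parallel strands carrying $f_n$ is zero. Indeed, sweeping the strands around the sphere adds two full twists, and $A^{2n(n+2)}\neq1$.
\end{itemize}

We draw a \emph{word} $w=e_{j_1}\cdots e_{j_\ell}$ by stacking its letters, without removing closed loops, and we set
$$
c_w:=\prod_{k=1}^{\ell}\frac{[j_k]}{[j_k+1]} .
$$
Multiplying out (\ref{eq:Wenzl}) gives, by induction on $n$,
\begin{equation}\label{eq:words}
f_n=1+\sum_{w\in W_n}c_w\,w ,
\end{equation}
where $W_n$ is a finite list of non empty words in $e_1,\dots,e_{n-1}$, with repetitions allowed.

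\begin{lem}\label{lem:sphere}
Let a framed link $L$ meet a sphere only in $n\geq 1$ parallel strands, and let $L_w$ be obtained by inserting $w$ in them. Then
$$
\br L=-\sum_{w\in W_n}c_w\br{L_w}.
$$
In particular $\br L=\delta^{-1}\br{L_{e_1}}$ if $n=2$. Each $L_w$ meets a parallel sphere in $n-2$ points.
\begin{proof}
Combine (S) and (\ref{eq:words}). For the last claim, move the sphere between the cap and the cup of a letter of $w$.
\end{proof}
\end{lem}

\section{The generalization of Eisermann's theorem}

\subsection{Statement}

\begin{defn}
The \emph{order} $\ord f$ of $f\in\mathbb Q(A)$ at $q=i$ is its order of vanishing at $A=e^{\pi i/4}$. It is negative at a pole, and $\ord 0=\infty$.
\end{defn}

Orders add under products, and the order of a sum is at least the least order of a summand. For $n\geq1$ we have $\ord[n]=1$ if $n$ is even and $\ord[n]=0$ if $n$ is odd. In particular $\ord\delta=1$. By (F) the number $\ord\br G$ does not depend on the framing, so we may choose framings as we like.

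\begin{defn}
A \emph{ribbon surface} is a compact surface $S$ without closed components, immersed in $M$ with only \emph{ribbon singularities}. These are disjoint double arcs, along each of which a band of $S$ passes transversely through the interior of a sheet of $S$. The surface may be empty, disconnected or non orientable, and $\chi(S)$ refers to the abstract surface.

The edges of odd color of a colored graph form a link, its \emph{odd sub-link}. A vertex is \emph{red} if at least two of its angles are odd.
\end{defn}

\begin{theo}[Carrega--Martelli]\label{theo:main}
Let $G\subset\#_g(S^1\times S^2)$ be a colored framed trivalent graph with $r$ red vertices. If its odd sub-link $L$ bounds a ribbon surface $S$, then
$$
\ord\br G\geq\chi(S)-\frac r2 .
$$
\end{theo}

We prove it first for boundaries of embedded surfaces, then for boundaries of ribbon surfaces, and finally for graphs.

\subsection{Shaded projectors}

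The $n$ strands divide their rectangle into strips, numbered $0,\dots,n$ from the left. We call the odd strips \emph{black} and the even ones \emph{white}.

\begin{lem}\label{lem:shade}
Suppose that a ribbon surface $F$ meets such a rectangle exactly in its black strips, away from the singularities, and that the $n$ strands lie in $\partial F$. Inserting a word $w$ turns $\partial F$ into the boundary of a ribbon surface $F_w$ with the same singularities, and
$$
\ord c_w+\chi(F_w)=\chi(F).
$$
\begin{proof}
Insert one letter $e_j$ at a time. If $j$ is odd, it cuts the black strip $j$. Then $\chi$ increases by $1$, while $\ord([j]/[j+1])=-1$. If $j$ is even, it joins the black strips $j-1$ and $j+1$ with a band. Then $\chi$ decreases by $1$, while $\ord([j]/[j+1])=1$. Neither operation creates a closed component.
\end{proof}
\end{lem}

\subsection{Links}

\begin{prop}\label{prop:embedded}
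If $S\subset M$ is an embedded surface without closed components, then $\ord\br{\partial S}\geq\chi(S)$.
\begin{proof}
Fix $g$ disjoint spheres whose complement is a punctured $S^3$. Shrinking $S$ to a thin neighborhood of a graph, we may assume that it meets the spheres transversely in arcs. We use induction on the number of arcs.

Suppose there are none. Then $\partial S$ can be isotoped into a ball. Each of the $m$ disk components of $S$ contributes a factor $\delta$ to $\br{\partial S}$, and the rest of the link contributes a Laurent polynomial. Only disks have positive Euler characteristic, so $\ord\br{\partial S}\geq m\geq\chi(S)$.

Otherwise, some sphere meets $S$ in $k\geq1$ arcs. These lie on a single arc of the sphere. Thickening it across the sphere gives a rectangle with $2k$ strands, whose black strips are the bands of $S$. By Lemma~\ref{lem:sphere},
$$
\br{\partial S}=-\sum_{w\in W_{2k}}c_w\br{\partial S_w}.
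$$
Each $S_w$ is embedded and meets a parallel sphere in $k-1$ arcs. By induction and Lemma~\ref{lem:shade}, each summand has order at least $\ord c_w+\chi(S_w)=\chi(S)$.
\end{proof}
\end{prop}

\begin{prop}\label{prop:ribbon}
If $S$ is a ribbon surface in $M$, then $\ord\br{\partial S}\geq\chi(S)$.
\begin{proof}
We use induction on the number of singularities, starting from Proposition~\ref{prop:embedded}. Join a singularity to $\partial S$ by a path in the pierced sheet that avoids the singular arcs. In a ball around the singularity and the path, $S$ consists of the half-plane $H=\{z=0,\ x\leq0\}$ and the band $\{x=-1,\ |y|\leq1\}$. Seen from the positive $x$-axis, the two sides of the band pass under the line $\partial H$.

We define five surfaces that agree with $S$ outside the ball and are embedded inside it. For $S'$, pull the middle of the band to $x=1$, so that it passes over $\partial H$. For the other four, cut the band into an upper and a lower tongue and withdraw them from $H$. Then glue to $\partial H$, without twisting:
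\begin{itemize}
\item the end of the upper tongue only, to get $U$;
\item the end of the lower tongue only, to get $V$;
\item both ends side by side, in the two possible orders, to get $X$ and $Y$.
\end{itemize}
All five are ribbon surfaces with one singularity fewer than $S$. A cut adds $1$ to $\chi$ and a gluing subtracts $1$, so
$$
\chi(S')=\chi(U)=\chi(V)=\chi(S),\qquad \chi(X)=\chi(Y)=\chi(S)-1 .
$$
The boundaries of $U,V,X,Y$ are the four smoothings of the two crossings in the ball. With the black-board framing there, and $X,Y$ suitably named,
\begin{align*}
\br{\partial S}&=A^{2}\br{\partial X}+\br{\partial U}+\br{\partial V}+A^{-2}\br{\partial Y},\\
\br{\partial S'}&=A^{-2}\br{\partial X}+\br{\partial U}+\br{\partial V}+A^{2}\br{\partial Y}.
\end{align*}
Adding these equations gives
$$
\br{\partial S}=-\br{\partial S'}+2\br{\partial U}+2\br{\partial V}-\delta\br{\partial X}-\delta\br{\partial Y}.
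$$
By induction every term on the right has order at least $\chi(S)$.
\end{proof}
\end{prop}

\subsection{Graphs}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Isotope $G$, keeping $L$ in place, so that the even edges leave $L$ in the direction opposite to $S$ and are otherwise in general position with respect to $S$. Frame $L$ by a thin collar attached to the outside of $S$. Thicken the rest of $G$ with disks and thin bands, twisting the bands so that the resulting framing $N$ is orientable. Then $L\subset\partial N$, and $S\cup N$ is a ribbon surface. Its new singularities are the places where an even edge pierces $S$.

Let $C$ be the link drawn in the interior of $N$ by the strands of $G$, with every projector replaced by $1$. Shade the regions of $N\setminus C$ like a chessboard, so that those along $L$ are black and those along the rest of $\partial N$ are white. This is consistent, because an edge carries an odd number of strands exactly when one of its two sides lies on $L$. Let $B$ be the black part of $N$ and let $F:=S\cup B$. Where a band of $S\cup N$ pierces $S$, the surface $F$ does so in narrower parallel bands. Hence $F$ is a ribbon surface, and $\partial F=C$.

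We claim that
\begin{equation}\label{eq:chi}
\chi(F)=\chi(S)-\frac r2 .
\end{equation}
Since $S$ and $B$ are glued along circles, $\chi(F)=\chi(S)+\chi(B)$. Cut $N$ once across each edge. Its regions fall into disks with two ends on the cuts, together with one \emph{central} disk with three ends at each vertex. The ends are glued in pairs, so a black disk with $m$ ends contributes $1-m/2$ to $\chi(B)$. Thus $-2\chi(B)$ is the number of black central disks.

Every vertex has an even edge, and both sides of this edge are white. The two angles next to it have the same parity, since their sum is its color. Either of them counts the strands between a white side and the central disk. So the central disk is black exactly when these two angles are odd, that is, when the vertex is red. This proves (\ref{eq:chi}).

Finally, put the projector of each edge in a rectangle away from the singularities, with a white side on the left, and expand it by (\ref{eq:words}). By Lemma~\ref{lem:shade}, $\br G$ is a sum of terms $c\,\br{\partial F'}$, where $F'$ is a ribbon surface and $\ord c+\chi(F')=\chi(F)$. By Proposition~\ref{prop:ribbon} each term has order at least $\chi(F)$.
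\end{proof}

\begin{ex}
Color all the edges of $G$ with $2$ and take $S=\varnothing$. Every vertex is red and $F$ is a thickening of $G$, so $\ord\br G\geq\chi(G)$. For the planar tetrahedron this gives $-2$, an instance of the case that needs the extra cancellation in \cite{CM}.
\end{ex}

\section{The Tait conjecture in $\#_g(S^1\times S^2)$}\label{sec:Tait}

\subsection{Statement}

Let $P$ be the disk with $g$ holes. Once $M$ is identified with the double of $P\times[-1,1]$, a diagram $D\subset P$ represents a framed link in $M$. We allow all such identifications. We write $n(D)$ for the number of crossings. A region of $P\setminus D$ is \emph{external} if it meets $\partial P$.

\begin{defn}
A diagram $D$ is \emph{simple} if
\begin{enumerate}
\item no disk in $P$ has boundary meeting $D$ in exactly one crossing;
\item no crossing is adjacent to two external regions, equal or not.
\end{enumerate}
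It \emph{fills} $P$ if it is connected and lies in no punctured disk in $P$ with fewer than $g$ holes. In that case its regions are $g+1$ external annuli and some disks, and $H_1(D;\Z_2)\to H_1(P;\Z_2)$ is onto. A link is \emph{non H-split with homotopic genus $g$} if all its diagrams fill $P$.
\end{defn}

\begin{theo}\label{theo:Tait}
Let $L\subset M$ be $\Z_2$-homologically trivial and non H-split with homotopic genus $g$. If $D$ is a simple alternating diagram of $L$, then $n(D)\leq n(D')$ for every diagram $D'$ of $L$.
\end{theo}

Let $\deg f$ be the degree in $A$ of the numerator of $f$ minus that of the denominator, with $\deg0=-\infty$. The \emph{breadth} of $f$ is $B(f):=\deg f(A)+\deg f(A^{-1})$. The breadth of the bracket depends neither on the framing nor on the orientation of $M$. So Theorem~\ref{theo:Tait} is a consequence of the following.

\begin{theo}\label{theo:breadth}
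Let $D$ be an $n$-crossing diagram of a $\Z_2$-homologically trivial link, and suppose that $D$ fills $P$. Then
$$
B(\br D)\leq4n+4-4g ,
$$
with equality if $D$ is simple and alternating.
\end{theo}

\subsection{Proof of the theorems}

\begin{defn}
Let $C\subset P$ be a $\Z_2$-homologically trivial union of disjoint circles. A compact surface $\Sigma$ without closed components \emph{spans} $C$ if it comes with a continuous map to $P$ that sends $\partial\Sigma$ homeomorphically onto $C$. Let $d(C)$ be the largest Euler characteristic of such a surface.
\end{defn}

If $C$ and $C'$ differ by a saddle move in $P$, attaching a band to a spanning surface shows that
\begin{equation}\label{eq:saddle}
|d(C)-d(C')|\leq1 .
\end{equation}

\begin{lem}\label{lem:deg}
We have $\deg\br C\leq2d(C)$.
\begin{proof}
Fix $g$ disjoint arcs that cut $P$ into a disk. The product of each arc with $[-1,1]$ doubles to a sphere in $M$. We use induction on the number of points in which $C$ meets the arcs. If there are none, $C$ consists of $m$ trivial circles, $\br C=\delta^m$ and $d(C)=m$. Otherwise apply Lemma~\ref{lem:sphere}. A word $w$ with $\ell$ letters has $\deg c_w=-2\ell$ and changes $C$ by $\ell$ saddles. By induction and (\ref{eq:saddle}),
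$$
\deg(c_w\br{C_w})\leq-2\ell+2d(C_w)\leq2d(C).\qedhere
$$
\end{proof}
\end{lem}

A \emph{state} $s$ of $D$ chooses a smoothing at each crossing. Let $C_s$ be the resulting union of circles and $|s|$ the number of negative smoothings. Write $C_+$ and $C_-$ for the all-positive and all-negative states.

\begin{lem}\label{lem:dual}
Under the hypotheses of Theorem~\ref{theo:breadth},
$$
d(C_+)+d(C_-)\leq n+2-2g .
$$
\begin{proof}
Let $T\subset P\times[-1,1]$ be the cobordism from $C_+$ to $C_-$ with one saddle over each crossing. It deformation retracts onto $D$, so it is connected and $\chi(T)=-n$. Cap it with spanning surfaces of maximal Euler characteristic. We get a closed connected surface $Y$ with
$$
\chi(Y)=d(C_+)+d(C_-)-n ,
$$
and a map $Y\to P$ that is onto on $H_1(\,\cdot\,;\Z_2)$, because $D$ fills $P$. Hence $H^1(P;\Z_2)\cong\Z_2^g$ injects into $H^1(Y;\Z_2)$. The cup product vanishes on its image, since $H^2(P;\Z_2)=0$. On $H^1(Y;\Z_2)$ the cup product is non degenerate, so $2g\leq\dim H^1(Y;\Z_2)=2-\chi(Y)$.
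\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:breadth}]
We have
\begin{equation}\label{eq:states}
\br D=\sum_sA^{n-2|s|}\br{C_s},
\end{equation}
and $d(C_s)\leq d(C_+)+|s|$ by (\ref{eq:saddle}). Lemma~\ref{lem:deg} gives $\deg\br D\leq n+2d(C_+)$. Reflecting $[-1,1]$ switches all the crossings, replaces $A$ with $A^{-1}$ and exchanges $C_+$ with $C_-$. Therefore $B(\br D)\leq2n+2d(C_+)+2d(C_-)$, and the inequality follows from Lemma~\ref{lem:dual}.

Now let $D$ be simple and alternating. Shade its regions like a chessboard. Since the link is $\Z_2$-homologically trivial, we can take all external regions white. If there are $b$ black disks and $h$ white disks, computing $\chi(P)$ gives $b+h-n=1-g$.

As $D$ is connected and alternating, one of $C_\pm$ runs around the black regions and the other around the white ones. The first consists of $b$ trivial circles and has bracket $\delta^b$. The second consists of $h$ trivial circles and $g+1$ \emph{peripheral} circles parallel to $\partial P$. Its bracket is $\delta^{h+1-g}$, by $g$ applications of Lemma~\ref{lem:sphere} with two strands. Let $C$ be either of the two, with bracket $\delta^m$. We claim that if $C'$ is obtained from $C$ by changing one smoothing, then
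\begin{equation}\label{eq:adequate}
d(C')\leq m-1 .
\end{equation}

Granting this for $C=C_+$, every state with $|s|\geq1$ has $d(C_s)\leq m+|s|-2$. Its term in (\ref{eq:states}) then has degree at most $n+2m-4$, so $\deg\br D=n+2m$. The same holds for the reflected diagram, and hence
$$
B(\br D)=2n+2b+2(h+1-g)=4n+4-4g .
$$

It remains to prove (\ref{eq:adequate}). The change joins two regions of the same color with a band, and by simplicity at least one of them is a disk. If they are distinct, $C'$ is $C$ with one trivial circle removed. If they coincide, that circle is replaced by two parallel copies of a curve $\gamma$ that meets $D$ only in the crossing. By simplicity $\gamma$ is not trivial.

Let $\Sigma$ span $C'$. A component with positive Euler characteristic is a disk, and so spans a trivial circle. In the black case this gives $\chi(\Sigma)\leq b-1$. In the white case it shows that the components whose boundary has no peripheral circle contribute at most $h-1$. The boundary of each component is $\Z_2$-homologically trivial, whereas a proper non empty set of peripheral circles is not. So either one component bounds all the peripheral circles, or two components share them and each also bounds one copy of $\gamma$. These contribute at most $2-(g+1)$ or $4-(g+3)$, that is $1-g$ in both cases. Thus $\chi(\Sigma)\leq h-g=m-1$.
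\end{proof}

We also recover the breadth formula of \cite[Chapter 4]{C1}.

\begin{cor}
Let $D$ be as in Theorem~\ref{theo:breadth} and alternating. Suppose that it satisfies the first condition of simplicity, and that exactly $k$ crossings violate the second. Then $B(\br D)=4n+4-4g-4k$.
\begin{proof}
Through each of the $k$ crossings runs a proper arc of $P$ that is otherwise disjoint from $D$, and we can take these arcs disjoint. Each gives a sphere that meets the link twice. By Lemma~\ref{lem:sphere}, cutting the twisted black band at the crossing multiplies the bracket by $-A^{\pm3}\delta$. The arcs cut $P$ into punctured disks $P_j$ with $\sum\chi(P_j)=1-g+k$. These are filled by simple alternating diagrams $D_j$, with $n-k$ crossings in all. Each $D_j$ lies in a punctured double of $P_j\times[-1,1]$, so their brackets multiply. By Theorem~\ref{theo:breadth},
$$
B(\br D)+4k=\sum_j\big(4n(D_j)+4\chi(P_j)\big)=4(n-k)+4(1-g+k).\qedhere
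$$
\end{proof}
\end{cor}

\end{document}
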